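\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},nosep,leftmargin=*}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\title{Ore's theorem for tight Hamilton cycles in uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Ore-degree $\sigma_r(\cH)$ of an $r$-uniform hypergraph $\cH$ is the smallest sum of vertex degrees on a nonedge. It was introduced by Balogh, Palmer and Raeisi, and the values that force a matching of a given size are now known for large hypergraphs. We extend Ore's theorem on Hamilton cycles to this setting. For every $r\ge3$ and all sufficiently large $n$, an $r$-uniform hypergraph on $n$ vertices with $\sigma_r(\cH)>(r-1)\binom{n-1}{r-1}$ has a tight Hamilton cycle. For $r=2$ this inequality is Ore's condition. For $r=3$ the bound is exact whenever $n\equiv1\pmod3$, and for no $r$ can it be replaced by $(r-1)\binom{n-2}{r-1}$. Thus tight Hamilton cycles and perfect matchings have asymptotically the same Ore-degree threshold, in contrast with their minimum degree thresholds. We also prove a stability theorem.
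\end{abstract}

\section{Introduction}\label{sec-intro}

An \emph{$r$-graph} $\cH$ consists of a finite vertex set $V(\cH)$ and a family of $r$-subsets, called \emph{edges}. The other $r$-subsets are \emph{nonedges}. We write $d(v)$ for the number of edges through a vertex $v$, and $\cH-U$ for the $r$-graph induced on $V(\cH)\setminus U$. The \emph{link} of $v$ is the family of $(r-1)$-sets that form an edge with $v$. The \emph{Ore-degree} of $\cH$ is
\[
\sigma_r(\cH):=\min\Bigl\{\sum_{v\in S}d(v)\Bigm| S\text{ is a nonedge of }\cH\Bigr\},
\]
with $\sigma_r(\cH)=\infty$ if $\cH$ is complete. A \emph{tight path} is a sequence of distinct vertices in which any $r$ consecutive vertices form an edge. It goes from the tuple of its first $r-1$ vertices to the tuple of its last $r-1$ vertices, and these two tuples are its \emph{ends}. A \emph{tight Hamilton cycle} is a cyclic ordering of $V(\cH)$ in which any $r$ consecutive vertices form an edge.

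Throughout the paper, $\ell=r-1$. For an $r$-graph on $n$ vertices we put
\[
B=\binom{n-1}{r-1},\qquad \bar d(v)=B-d(v),\qquad m(v)=\bar d(v)/B.
\]
In all asymptotic notation, $r$ is fixed.

Ore~\cite{Ore} proved that a graph $G$ on $n\ge3$ vertices with $\sigma_2(G)>n-1$ has a Hamilton cycle. Balogh, Palmer and Raeisi~\cite{BPR} introduced $\sigma_r$ and proposed an Ore-degree version of the Erd\H{o}s matching conjecture. Wei and Xu~\cite{WX} proved their conjecture for large matchings, with a sharp bound on the order. Guo, Kan, Lu and Yuan~\cite{GKLY} determined the Ore-degree that forces a matching of any given size in a large $r$-graph. The Erd\H{o}s matching conjecture itself has recently been proved for large parameters~\cite{CSW,IKK}. These results leave open the question that Ore answered for graphs: which Ore-degree forces a Hamilton cycle?

Degree conditions for tight Hamilton cycles were first considered by Katona and Kierstead~\cite{KK}. R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS} found the asymptotic threshold for the degrees of $(r-1)$-sets. Vertex degrees give much less information. Reiher, R\"odl, Ruci\'nski, Schacht and Szemer\'edi~\cite{RRRSS} showed that the minimum vertex degree threshold is $(5/9+o(1))B$ for $r=3$, and Lang, Schacht and Volec~\cite{LSV} showed that it is $(5/8+o(1))B$ for $r=4$. For higher uniformities see~\cite{HZ,LS22,LWZZ,PRRS}. Conditions of Ore, P\'osa and Chv\'atal type were obtained by Tang and Yan~\cite{TY}, Sch\"ulke~\cite{Sch} and Zhang~\cite{Zhang}, all in terms of the degrees of $(r-1)$-sets. To our knowledge, the Ore-degree threshold for tight Hamilton cycles was not known, even asymptotically, for any $r\ge3$.

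Our main result extends Ore's theorem to every uniformity.

\begin{theorem}\label{thm-main}
For every $r\ge3$ there is $n_0$ such that every $r$-graph $\cH$ on $n\ge n_0$ vertices with
\[
\sigma_r(\cH)>(r-1)\binom{n-1}{r-1}
\]
has a tight Hamilton cycle.
\end{theorem}

The hypothesis is equivalent to
\begin{equation}\label{eq-ore}
\sum_{v\in S}m(v)<1\qquad\text{for every nonedge }S.
\end{equation}
It allows a vertex of degree $O(n^{r-2})$, so it lies outside the range of the minimum degree theorems. For $r=3$ and $n\equiv1\pmod3$, the strict inequality cannot be weakened to a non-strict one; see Section~\ref{sec-remarks}. For every $r$, a complete $r$-graph together with one isolated vertex has Ore-degree $(r-1)\binom{n-2}{r-1}$. Hence Theorem~\ref{thm-main} also gives, up to a factor $1+O(1/n)$, the Ore-degree thresholds for perfect matchings and for Hamilton cycles with any prescribed overlap, under the necessary divisibility conditions. All these thresholds agree asymptotically. R\"odl and Ruci\'nski~\cite{RR} conjectured that the minimum degree thresholds for perfect matchings and tight Hamilton cycles agree in this way, and Han and Zhao~\cite{HZ} disproved it. Thus their conjecture becomes true when minimum degree is replaced by Ore-degree.

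Our second result describes the obstructions near the threshold. Call $\cH$ \emph{$\delta$-extremal} if $r=3$, a proportion at least $1/3-\delta$ of the vertices satisfy $|m(v)-4/9|\le\delta$, and a proportion at least $2/3-\delta$ satisfy $|m(v)-1/9|\le\delta$. In particular, no $r$-graph with $r\ge4$ is $\delta$-extremal.

\begin{theorem}\label{thm-stable}
For every $r\ge3$ and $\delta>0$ there are $\eps>0$ and $n_0$ with the following property. Let $\cH$ be an $r$-graph on $n\ge n_0$ vertices that is not $\delta$-extremal, has minimum degree at least $\delta B$, and satisfies $\sigma_r(\cH)\ge(r-1-\eps)B$. Then $\cH$ has a tight Hamilton cycle.

Moreover, there is a set $\cC$ of at least $n^{\ell}/2$ ordered $\ell$-tuples such that, for all disjoint $y,y'\in\cC$ and every set $U$ of at most $6r$ other vertices, $\cH-U$ has a spanning tight path from $y$ to $y'$.
\end{theorem}

Following Lang and Sanhueza-Matamala~\cite{LS22}, we look for a tight component with a perfect fractional matching. As in Allen, B\"ottcher, Cooley and Mycroft~\cite{ABCM}, we choose a component that is dense relative to its shadow. The main difficulty is that the Ore condition says little about the link of an individual vertex. We therefore average the condition over nonedges obtained from a maximum fractional matching. Complementary slackness bounds the contribution of the shadow to this average (Lemma~\ref{lem-good}), and an isoperimetric inequality bounds the contribution of its complement (Lemma~\ref{lem-colour}). The two bounds add up to exactly the threshold. We pass from components to cycles by the absorbing method of~\cite{RRS}, using random samples and their blow-ups in the spirit of~\cite{Lang,LS24}.

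Section~\ref{sec-prelim} collects the tools. We prove Theorem~\ref{thm-stable} in Section~\ref{sec-stable} and Theorem~\ref{thm-main} in Section~\ref{sec-main}. Section~\ref{sec-remarks} contains the constructions and two questions.

\section{Preliminaries}\label{sec-prelim}

Let $\mu$ be a probability measure on a finite set $V$. We also write $\mu$ for its powers and $\E$ for expectation with respect to them. The \emph{faces} of $x\in V^r$ are the tuples $x^1,\dots,x^r\in V^\ell$, where $x^i$ is obtained by deleting the $i$th coordinate. A set of tuples is \emph{symmetric} if it is invariant under permutations of the coordinates.

\begin{lemma}[\cite{LW}]\label{lem-lw}
If all faces of all members of $K\subseteq V^r$ lie in $D\subseteq V^\ell$, then $\mu(K)\le\mu(D)^{r/\ell}$.
\end{lemma}

We state the next theorem for weighted graphs. This form follows from the usual one by taking blow-ups.

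\begin{theorem}[\cite{FKKT,HLNPS}]\label{thm-triangles}
Colour $V^2$ symmetrically with red and blue, and suppose that the blue triangles have measure at least $p$ in $V^3$. Define $y,q\in[0,1]$ by $y^3=p=3q^2-2q^3$. Then the red triangles have measure at most
\[
1-p-\min\{3y^2(1-y),\,3q(1-q)^2\}.
\]
\end{theorem}

We need one special case of the bound of F\"uredi, Jiang, Kostochka, Mubayi and Verstra\"ete for tight paths.

\begin{theorem}[\cite{FJKMV}]\label{thm-paths}
Let $\ell\ge2$. An $\ell$-graph on $N$ vertices with no tight path on $2\ell$ vertices has at most $\frac\ell2\binom N{\ell-1}$ edges if $\ell$ is even, and at most $\frac{\ell+2}2\binom N{\ell-1}$ edges if $\ell$ is odd.
\end{theorem}

An \emph{$M$-box} is a set of tuples $V_1\times\dots\times V_t$, where $V_1,\dots,V_t$ are disjoint sets of $M$ vertices.

\begin{theorem}[\cite{Erdos,ES}]\label{thm-box}
For all positive integers $t,M$ and all $\rho>0$ there is $c>0$ such that, for large $n$, every family of at least $\rho n^t$ ordered $t$-tuples from an $n$-set contains at least $cn^{tM}$ $M$-boxes.
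\end{theorem}

\begin{lemma}\label{lem-tile}
Fix positive integers $t,M,K$ and $\rho>0$, and let $n$ be large. Let $\cG$ be a $t$-graph with $n$ vertices and at least $(1-\rho)\binom nt$ edges, and colour the orderings of its edges with $K$ colours. Then vertex-disjoint monochromatic $M$-boxes cover all but at most $3\rho n$ vertices.
\end{lemma}
\begin{proof}
Apply the weak regularity lemma~\cite{Chung} with a parameter $\xi$ that is small in terms of $\rho$ and $t$, and with at least $1/\xi$ clusters. Call a $t$-set of clusters usable if it is $\xi$-regular with density at least $1/2$. All but a proportion $2\rho+O_t(\xi)$ of the $t$-sets are usable. By considering a random grouping, we find disjoint usable $t$-sets covering all but a proportion $2\rho+O_t(\xi)$ of the clusters. In each of them, remove monochromatic $M$-boxes one at a time. By regularity and Theorem~\ref{thm-box}, this is possible until less than a proportion $\xi$ of each cluster remains.
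\end{proof}

The structural part of the proof takes place in weighted hypergraphs whose edges may repeat vertices. A \emph{pattern} is a triple $(V,\mu,E)$, where $\mu$ is a strictly positive probability measure on a finite set $V$ and $E\subseteq V^r$ is symmetric. Members of $E$ are edges, and the other tuples are nonedges. Put
\[
m(u)=\mu\{y\in V^\ell\mid (u,y)\notin E\},\qquad
\Sigma=\max_{x\notin E}\sum_{i=1}^r m(x_i),
\]
with $\Sigma=0$ if $E=V^r$. The nonedges have measure $\E m$. Integrating the inequality $\sum_i m(x_i)\le\Sigma$ over them gives
\begin{equation}\label{eq-moments}
r\,\E(m^2)\le\Sigma\,\E m,\qquad\text{and hence}\qquad \E m\le\Sigma/r.
\end{equation}
We define $\delta$-extremal patterns as we did for hypergraphs, measuring proportions by $\mu$. An \emph{$(\eps,\delta)$-pattern} is a pattern that is not $\delta$-extremal and satisfies $\Sigma\le1+\eps$ and $\max m\le1-\delta$.

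Two edges lie in the same \emph{component} if one can be reached from the other within $E$ by permuting coordinates and changing single coordinates. The \emph{shadow} $\partial A$ of a component $A$ is the set of faces of its members. Distinct components have disjoint shadows. For a sequence $x$ of vertices, let $\chi(x)\in\mathbb Z^V$ count the occurrences of each vertex in $x$.

\begin{definition}\label{def-good}
A pattern is \emph{good} if it has a component $A$ such that
\begin{enumerate}
\item $\mu(\partial A)\ge\frac12+\frac1{3r}$;
\item $(r+2)\mu(A)>r\mu(\partial A)$;
\item $\mu$ lies in the interior of the cone in $\mathbb R^V$ generated by $\{\chi(x)\mid x\in A\}$.
\end{enumerate}
By (i) this component is unique. We call it the \emph{main component}.
\end{definition}

A \emph{walk} in a good pattern is a sequence of at least $r$ vertices in which any $r$ consecutive entries form a member of the main component. The first step of the next proof is the switcher argument of~\cite{LS22}.

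\begin{lemma}\label{lem-walk}
Let $A$ be the main component of a good pattern with uniform measure, and let $y,y'\in\partial A$.
\begin{enumerate}
\item There are walks of every sufficiently large length from $y$ to $y'$.
\item Fix a walk $W_0$ and $z\in\mathbb Z^V$. For every sufficiently large integer $M$ there is a walk $W$ from $y$ to $y'$ that contains $W_0$ away from its ends and satisfies $\chi(W)=M\mathbf 1+z$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $x\in A$, let $d_i(x)$ be the measure of the set of vertices that extend the face $x^i$ to an edge. Then $\E(1_A\sum_i1/d_i)=r\mu(\partial A)$, so some $x\in A$ has $\sum_i1/d_i(x)<r+2$. This forces $d_i(x)+d_j(x)>1$ for all $i\ne j$. Hence some vertex $u$ extends both $x^i$ and $x^j$. In coordinates $i,j$, the changes
\[
(x_i,x_j)\to(u,x_j)\to(u,x_i)\to(x_j,x_i)
\]
stay in $A$. Transpositions generate all permutations, so $A$ is connected under changes of single coordinates alone.

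If $x,x'\in A$ differ in at most one coordinate, then their concatenation $xx'$ is a walk. Thus any two walks can be joined. A walk can also be lengthened by one, by repeating its $r$th last entry. This proves (i).

Every vertex is the first coordinate of a member of $A$, by Definition~\ref{def-good}(iii). By connectivity, the lattice $\Lambda$ generated by the vectors $\chi(x)$ with $x\in A$ contains all differences of unit vectors. So $\Lambda$ consists of all integer vectors whose sum is divisible by $r$.

For each residue modulo $r$, fix a walk from $y$ to $y'$ whose length has this residue and which contains $W_0$ and all members of $A$ as disjoint blocks away from its ends. Given $M$, one of these walks, say $W_1$, has $M\mathbf1+z-\chi(W_1)\in\Lambda$. By Definition~\ref{def-good}(iii), this vector equals $\sum_{x\in A}c_x\chi(x)$ with real coefficients that all tend to infinity with $M$. Rounding them down leaves a bounded vector of $\Lambda$, which is an integer combination of the $\chi(x)$ with bounded coefficients. For large $M$ we may therefore take the $c_x$ to be nonnegative integers. Repeating each block $x$ a further $c_x$ times gives $W$.
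\end{proof}

\section{Proof of Theorem~\ref{thm-stable}}\label{sec-stable}

Consider a pattern and a symmetric colouring of $V^\ell$ with red and blue. A tuple in $V^r$ is \emph{mixed} if it has faces of both colours. The colouring is \emph{admissible} if every mixed tuple is a nonedge. Let $\eta$ be the measure of the blue $\ell$-tuples, and let $b$ be the measure of the $r$-tuples all of whose faces are blue.

\begin{lemma}\label{lem-colour}
For every $r\ge3$ and $\delta>0$ there is $c>0$ with the following property. If a pattern has $\Sigma\le1+c$ and is not $\delta$-extremal, then every admissible colouring with $\eta\le1/2$ satisfies
\[
r(\eta-b)\ge(2+c)\eta.
\]
\end{lemma}
\begin{proof}
Otherwise there is a sequence of coloured patterns, none $\delta$-extremal, with $\Sigma\le1+o(1)$, $0<\eta\le1/2$ and $b\ge(1-2/r-o(1))\eta$. By Lemma~\ref{lem-lw},
\begin{equation}\label{eq-eta}
\eta\ge(1-2/r)^{r-1}-o(1).
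\end{equation}
Let $f$ be the indicator function of blue, and put $\beta(u)=\E(f(y)\mid y_1=u)$, so that $\E\beta=\eta$.

\medskip\noindent\textbf{Case 1.} $r\ge5$.

Let $k=k(x)$ be the number of blue faces of $x$, and let $\E^*$ denote the integral over the mixed tuples. By~\eqref{eq-moments},
\begin{equation}\label{eq-K}
\E^*1\le1/r+o(1),\qquad K:=\E^*k=r(\eta-b)\le2\eta+o(1).
\end{equation}
Put $g=\beta-\eta$. Let $f=\sum_{J\subseteq[\ell]}f_J$ be the Hoeffding decomposition of $f$, and let $w_j=\sum_{|J|=j}\E(f_J^2)$. Then
\[
\sum_{j\ge1}w_j=\eta(1-\eta),\qquad w_1=\ell\,\E(g^2),\qquad
\sum_{j\ge1}jw_j=\frac\ell2\,\mu\{x\mid f(x^1)\ne f(x^2)\}=\E^*\frac{k(r-k)}r.
\]
Consequently,
\begin{equation}\label{eq-levels}
2\eta(1-\eta)\le\E^*\frac{k(r-k)}r+\ell\,\E(g^2).
\end{equation}

We bound the last term by the Ore condition. We have $\ell g(u)=\E(k-rf(x^1)\mid x_1=u)$. The integrand vanishes unless $x$ is mixed. It equals $k$ if $x^1$ is red, and $-(r-k)$ if $x^1$ is blue. Given $x_1=u$, the mixed tuples of these two kinds have probability at most $m(u)$ and $\min\{m(u),\eta\}$, respectively. Apply the Cauchy--Schwarz inequality to the first kind if $g(u)\ge0$, and to the second kind otherwise. Averaging over $u$ and symmetrizing gives
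\begin{align*}
\ell\,\E(g^2)&\le\frac1{r\ell}\,\E^*\Bigl(k^2\sum_{x^i\text{ red}}m(x_i)+(r-k)^2\sum_{x^i\text{ blue}}\min\{m(x_i),\eta\}\Bigr)\\
&\le\frac1{r\ell}\,\E^*\bigl(\Sigma k^2+\eta rk(r-2k)^+\bigr),
\end{align*}
where $a^+=\max\{a,0\}$. Together with~\eqref{eq-levels}, this yields
\begin{equation}\label{eq-spectral}
2\eta(1-\eta)\le\E^*\Bigl(k-\frac{r-2}{r\ell}k^2+\frac\eta\ell\,k(r-2k)^+\Bigr)+o(1).
\end{equation}
Since $k(r-2k)\le r^2/8$ and $\E^*(k^2)\ge rK^2-o(1)$, we obtain
\begin{equation}\label{eq-spectral2}
2\eta(1-\eta)\le K-\frac{r-2}\ell K^2+\frac{r\eta}{8\ell}+o(1).
\end{equation}

Put $\eta_1=\ell/(4(r-2))\le1/3$. The function $K-\frac{r-2}\ell K^2$ increases until $K=2\eta_1$, where it attains its maximum $\eta_1$. Also $r/(8\ell)\le5/32$, and the concave function $2\eta(1-\eta)-5\eta/32$ exceeds $\eta_1$ at both ends of $[\eta_1,1/2]$. Hence $\eta<\eta_1$. By~\eqref{eq-K} we may now replace $K$ by $2\eta$ in~\eqref{eq-spectral2}, which gives
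\[
\eta\le\frac r{16(r-3)}+o(1).
\]
As $(1-2/r)^{r-1}\ge(3/5)^4>1/8$, this contradicts~\eqref{eq-eta} for $r\ge6$.

For $r=5$ we have shown that $1/8\le\eta\le1/4$. Since $k$ is an integer, $k^2\ge3k-2$ and $k(5-2k)\le3$. So~\eqref{eq-K} and~\eqref{eq-spectral} give
\[
2\eta(1-\eta)\le\frac{11}{20}K+\frac15\Bigl(\frac3{10}+\frac34\eta\Bigr)+o(1)\le\frac54\eta+\frac3{50}+o(1).
\]
But $2\eta(1-\eta)-\frac54\eta\ge\frac1{16}>\frac3{50}$ on $[1/8,1/4]$, a contradiction.

\medskip\noindent\textbf{Case 2.} $r=4$.

Let $p(u)$ be the measure of the tuples $y$ for which all faces of $(u,y)$ are blue. Then $p(u)\le\eta\le1/2$ and $\E p=b$. Colour each pair $(z,z')$ with the colour of $(u,z,z')$. Theorem~\ref{thm-triangles}, applied with $p=p(u)$, gives
\[
m(u)\ge\min\{3y^2(1-y),\,3q(1-q)^2\},\qquad\text{where }y^3=p=3q^2-2q^3.
\]
If $1/8\le p\le1/2$, then $1/2\le y\le4/5$ and $1/5\le q\le1/2$, so $m(u)\ge3/8$. If $1/64\le p\le1/8$, then $1/4\le y\le1/2$ and $q\le1/4$, so
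\[
\frac{m(u)^2}{p}\ge\min\Bigl\{9y(1-y)^2,\ \frac{9(1-q)^4}{3-2q}\Bigr\}\ge\frac98.
\]
Since $m^2-m/4\ge m^2/2-1/32$, in both ranges we have
\[
m^2-\frac m4\ge\frac9{16}\min\Bigl\{p,\frac18\Bigr\}-\frac1{32}.
\]
This also holds for $p<1/64$, because the left side is at least $-1/64$. By~\eqref{eq-eta},
\[
\E\min\{p,1/8\}\ge b\min\{1,1/(8\eta)\}\ge1/16-o(1).
\]
Hence $\E(m^2-m/4)\ge1/256-o(1)$, contrary to~\eqref{eq-moments}.

\medskip\noindent\textbf{Case 3.} $r=3$.

Here $\eta\ge1/9-o(1)$ and $b\ge1/27-o(1)$. For independent random vertices $z_1,\dots,z_4$, compare the colours of $z_1z_2$ and $z_3z_4$ through $z_2z_3$. This gives $2\eta(1-\eta)\le\frac43\E m$, so $\eta\le1/3+o(1)$. Counting mixed triples at a vertex gives
\begin{equation}\label{eq-three}
m\ge1-(1-\beta)^2-\min\{\beta^2,\eta\}\ge2\beta(1-\beta)
\qquad\text{and}\qquad m\ge\eta-\beta^2.
\end{equation}
Thus $m\ge4/9-o(1)$ whenever $\beta\ge1/3-o(1)$. Moreover, every vertex has $m\ge2\eta/3-o(1)$. This is clear if $\beta^2\le\eta/3$ or $\beta\ge1/3$, and otherwise $m\ge\beta\ge\sqrt{\eta/3}\ge\eta-o(1)$.

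Let $u$ be any vertex with $\beta(u)\ge1/3-o(1)$. One exists because $b\le\E(\beta^2)\le\eta\max\beta$. If $\beta(u)=1$, then $u$ and any red pair form a mixed triple, and $\Sigma\ge(1-\eta)+4\eta/3-o(1)$, which is impossible. So $u$ lies in pairs of both colours, and some triple $(u,u,z)$ is mixed. Therefore
\begin{equation}\label{eq-uuz}
2m(u)+m(z)\le1+o(1),
\end{equation}
and $m(z)\le1/9+o(1)$. By~\eqref{eq-three}, $h:=\beta(z)\le0.06$. Let $e$ be the measure of the blue pairs both of whose vertices are joined to $z$ in red. Then $e+2h(1-h)\le m(z)$. Classify the blue triangles by the number of their vertices joined to $z$ in blue. Using Lemma~\ref{lem-lw} and $e\le1/9+o(1)$, we get
\[
\frac1{27}-o(1)\le b\le e^{3/2}+3he+3h^2\le\frac{m(z)}3-\frac h3+\frac{11}3h^2+o(1)\le\frac{m(z)}3-\frac h{10}+o(1).
\]
Hence $h=o(1)$ and $m(z)=1/9+o(1)$. It follows that $\eta\le e+2h\le1/9+o(1)$. By~\eqref{eq-uuz}, also $m(u)=4/9+o(1)$.

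Now $b\le\E\min\{\beta^2,\eta\}$, so the nonnegative function $\beta/3-\min\{\beta^2,1/9\}$ has mean $o(1)$. Thus $\beta=1/3+o(1)$ on a set $Y$ of measure $1/3+o(1)$, and $\beta=o(1)$ on a set $X$ of measure $2/3+o(1)$. The preceding paragraph shows that $m=4/9+o(1)$ on $Y$. The blue pairs outside $Y^2$ have measure $o(1)$, so each vertex of $X$ forms a mixed triple with some pair from $Y$. Together with~\eqref{eq-three}, this gives $m=1/9+o(1)$ on $X$. So the patterns are eventually $\delta$-extremal, a contradiction.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem-good}
For every $r\ge3$ and $\delta>0$ there is $\eps>0$ such that every $(\eps,\delta)$-pattern is good.
\end{lemma}
\begin{proof}
It suffices to prove this with Definition~\ref{def-good}(iii) weakened to say that $\mu$ lies in the cone. Indeed, an $(\eps,\delta)$-pattern remains a $(2\eps,\delta/2)$-pattern under all sufficiently small changes of $\mu$, and the component whose shadow has measure greater than $1/2$ stays the same.

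Let $c$ be given by Lemma~\ref{lem-colour}, and let $\eps$ be small. The components have total measure $1-\E m$ and disjoint shadows. So some component $A$, with shadow $D$, satisfies
\begin{equation}\label{eq-ratio}
\mu(A)\ge(1-\E m)\mu(D)\ge\Bigl(1-\frac{1+\eps}r\Bigr)\mu(D).
\end{equation}
This gives Definition~\ref{def-good}(ii). A tuple outside $A$ with a face in $D$ is a nonedge. Hence giving $D$ one colour and its complement the other is admissible. If $\mu(D)\le1/2$, then colouring $D$ blue gives $r(\eta-b)\le(1+\eps)\eta$ by~\eqref{eq-ratio}, contrary to Lemma~\ref{lem-colour}. We therefore colour $D$ red, and obtain $\eta=1-\mu(D)<1/2$ and
\begin{equation}\label{eq-expansion}
(2+c)\eta\le r(\eta-b)\le\ell\,\E m\le(1+\eps)\ell/r.
\end{equation}
The middle inequality holds because a mixed tuple has at most $\ell$ blue faces. This gives Definition~\ref{def-good}(i).

Choose weights $\pi(x)\ge0$ for $x\in A$ that maximize $\alpha=\sum_x\pi(x)$ subject to
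\[
\pi_1:=\frac1r\sum_{x\in A}\pi(x)\chi(x)\le\mu.
\]
If $\alpha=1$, then $\mu$ lies in the cone. Suppose that $\alpha<1$. By linear programming duality there is $\omega:V\to[0,\infty)$ with $\E\omega=\alpha$ and $\sum_i\omega(x_i)\ge r$ for all $x\in A$. By complementary slackness, equality holds whenever $\pi(x)>0$, and $\pi_1(u)=\mu(u)$ whenever $\omega(u)>0$. In particular, $\omega\le r$, and $\omega$ has a zero. Define
\[
P(u)=\mu\{y\in D\mid(u,y)\notin A\},\qquad
Q(u)=\mu\{y\notin D\mid(u,y)\text{ is mixed}\},
\]
and put $m'=P+Q\le m$. Among the zeros of $\omega$, choose a vertex $v$ with $m'(v)$ largest.

Let $\pi(x)>0$ and $\omega(x_i)>0$. Replacing $x_i$ by $v$ gives a tuple of weight less than $r$ with a face in $D$. This tuple is a nonedge, so
\[
m'(v)+\sum_{j=1}^r m'(x_j)-m'(x_i)\le1+\eps.
\]
Multiply by $\pi(x)\omega(x_i)/r$ and sum over $x$ and $i$. We get
\[
\alpha m'(v)+r\sum_u\pi_1(u)m'(u)-\E(\omega m')\le\alpha(1+\eps).
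\]
The measure $\mu-\pi_1$ has mass $1-\alpha$ and is supported on zeros of $\omega$. Hence $\sum_u\pi_1(u)m'(u)\ge\E m'-(1-\alpha)m'(v)$. With $\theta=\alpha-r(1-\alpha)$, it follows that
\begin{equation}\label{eq-average}
\theta m'(v)+\E\bigl((r-\omega)m'\bigr)\le\alpha+\eps.
\end{equation}
We bound the contributions of $P$ and $Q$ to the left side separately.

Let $A_v=\{y\mid(v,y)\in A\}$ and $a=\mu(A_v)=\mu(D)-P(v)$. Since $\omega(v)=0$, the function
\[
F(x)=\sum_{i=1}^r\omega(x_i)-r-\omega(x_1)1_{A_v}(x^1)
\]
is nonnegative on $A$. Put $R=\E(F1_A)\ge0$. We have
\begin{gather*}
\E\bigl(\omega(x_i)1_A\bigr)=\alpha\mu(D)-\E(\omega P),\qquad \mu(A)=\mu(D)-\E P,\\
\E\bigl(\omega(x_1)1_{A_v}(x^1)1_A\bigr)\ge\alpha a-\E(\omega P).
\end{gather*}
Substituting these in the definition of $R$ gives
\begin{equation}\label{eq-shadow}
r\,\E P\ge r(1-\alpha)\mu(D)+\alpha a+(r-1)\E(\omega P)+R.
\end{equation}
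Therefore
\begin{equation}\label{eq-red}
\theta P(v)+\E\bigl((r-\omega)P\bigr)\ge\alpha\mu(D)+r(1-\alpha)a+(r-2)\E(\omega P)+R.
\end{equation}

By~\eqref{eq-shadow} and~\eqref{eq-ratio}, $1-\alpha\le\E P/\mu(D)\le1/\ell$. This means that $\theta\ge-2(1-\alpha)$. Since $0\le Q\le\eta$ and $\E Q=\eta-b$, inequality~\eqref{eq-expansion} gives
\begin{equation}\label{eq-blue}
\theta Q(v)+\E\bigl((r-\omega)Q\bigr)\ge-2(1-\alpha)\eta+(2+c)\eta-\alpha\eta=(\alpha+c)\eta.
\end{equation}
Adding~\eqref{eq-red} and~\eqref{eq-blue} and comparing with~\eqref{eq-average}, we arrive at
\begin{equation}\label{eq-key}
r(1-\alpha)a+(r-2)\E(\omega P)+R+c\eta\le\eps.
\end{equation}

Suppose that this happens for a sequence of patterns with $\eps\to0$. Then $\eta$, $R$ and $\E(\omega P)$ tend to zero. Also $a\ge1-m(v)-\eta\ge\delta-o(1)$, so $\alpha\to1$. Passing to a subsequence, assume that $\omega$ converges in distribution to a random variable $\xi\in[0,r]$ with mean $1$. Let $\xi_1,\dots,\xi_r$ be independent copies of $\xi$, with sum $Z$. Since
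\[
\E\Bigl((1-1_A)\sum_i\omega(x_i)\Bigr)=r\bigl(\E(\omega P)+\alpha\eta\bigr)\to0
\]
and $R\to0$, we have $\E(Z(r-Z)^+)=0$ and $\E(Z-r-\xi_1)^+=0$. So almost surely
\begin{equation}\label{eq-limit}
Z\in\{0\}\cup[r,\infty)\qquad\text{and}\qquad \xi_2+\dots+\xi_r\le r.
\end{equation}
If $\mathbb P(\xi=0)>0$, the first condition forces $\xi\in\{0,r\}$. Then $\xi_2=\xi_3=r$ with positive probability, contrary to the second condition. Hence $Z\ge r=\E Z$ almost surely, which forces $\xi=1$. But every member of $A_v$ has weight at least $r$, so $\mathbb P(\xi_2+\dots+\xi_r\ge r)\ge\delta$. This contradiction shows that $\alpha=1$ when $\eps$ is small enough.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm-stable}}]
Choose constants
\[
1/r,\,\delta\gg\eps\gg1/t\gg1/L,\,1/M\gg c\gg\lambda\gg1/t'\gg1/M'\gg1/n,
\]
each sufficiently small in terms of the preceding ones. Every nonedge $S$ of $\cH$ has $\sum_{v\in S}m(v)\le1+\eps$. Let $\hat m(v)$ be $m(v)$ rounded down to a multiple of $\eps$.

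For a tuple $T=(v_1,\dots,v_j)$ of distinct vertices, define a pattern $\cP(T)$ on $[j]$ with uniform measure as follows. A tuple of distinct indices is an edge if the corresponding vertices form an edge of $\cH$. A tuple $(i_1,\dots,i_r)$ with a repeated index is an edge if $\sum_{h}\hat m(v_{i_h})>1+\eps$. The \emph{type} of $T$ consists of $\cP(T)$ and the values $\hat m(v_i)$. Call $T$ \emph{good} if $\cP(T)$ is good. In that case, let $D(T)$ be the set of $\ell$-tuples of distinct vertices of $T$ whose indices lie in the shadow of the main component.

Suppose that all members of a box $V_1\times\dots\times V_j$ have the same good type. Take a walk that uses each index $i$ at most $|V_i|$ times, and replace the occurrences of $i$ by distinct vertices of $V_i$. The result is a tight path in $\cH$, which we call a \emph{lift} of the walk. Indeed, a window with distinct indices is an edge by the definition of the type, and any other window has $\sum m>1+\eps$.

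Let $j\ge t$, and choose the entries of $T$ independently and uniformly from a set of at least $(1-\eps^2)n$ vertices. By the bounded differences inequality, the following holds with probability tending to $1$ as $j\to\infty$, provided that $n$ is large in terms of $j$. The entries are distinct, the value of $m$ at each index $i$ of $\cP(T)$ is within $\eps$ of $m(v_i)$, and $\cP(T)$ is not $(\delta/2)$-extremal. Then $\cP(T)$ is a $((2r+1)\eps,\delta/2)$-pattern, so $T$ is good by Lemma~\ref{lem-good}. The same applies to $(T,v)$ for any fixed vertex $v$.

\begin{claim}\label{clm-connect}
There is a set $\cC$ of at least $(\frac12+\frac1{5r})n^\ell$ ordered $\ell$-tuples with the following properties.
\begin{enumerate}
\item With probability at least $1-1/(100r)$, a random $t$-tuple $T$ is good and $D(T)\subseteq\cC$.
\item For all disjoint $y,y'\in\cC$ there are at least $c^3n^{L'}$ tight paths from $y$ to $y'$ with $L'=2L+\ell$ inner vertices.
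\end{enumerate}
\end{claim}
\noindent\textbf{Proof of Claim~\ref{clm-connect}.}
Write $y\to z$ if there are at least $cn^L$ tight paths from $y$ to $z$ with $L$ inner vertices. Call $y$ and $z$ \emph{linked} if $y\to z$ and $z\to y$.

We first show that at most $n^t/t$ good $t$-tuples $T$ have two disjoint members of $D(T)$ that are not linked. Otherwise, a positive proportion of all $t$-tuples, independent of $c$, have the same type and have such members $y\not\to z$ in the same positions. By Theorem~\ref{thm-box}, these tuples contain $\Omega(n^{t(L+2\ell)})$ boxes with parts of size $L+2\ell$. By Lemma~\ref{lem-walk}(i), each box contains a lift with $L$ inner vertices whose ends satisfy $y\not\to z$. Hence there are $\Omega(n^{L+2\ell})$ such paths, with a constant independent of $c$. By definition there are at most $cn^{L+2\ell}$ of them, a contradiction.

Let $\cC$ consist of the tuples that are linked to at least $(\frac12+\frac1{5r})n^\ell$ tuples. By the bounded differences inequality and a union bound, with probability at least $1-1/t$ no tuple from $T$ outside $\cC$ is linked to $(\frac12+\frac1{4r})t^\ell$ tuples from $T$. On the other hand, if $T$ is good, then each member of $D(T)$ is disjoint from at least this many members of $D(T)$. This proves (i), and the bound on $|\cC|$ follows by taking expectations. Any two members of $\cC$ are linked to at least $\frac2{5r}n^\ell$ common tuples. Concatenating paths through these tuples, and discarding the $O(n^{L'-1})$ sequences with a repeated vertex, gives (ii). This proves Claim~\ref{clm-connect}.

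\medskip
An \emph{absorber} for a vertex $v$ is a tight path on $tM$ vertices with ends in $\cC$ whose vertex set, together with $v$, is spanned by another tight path with the same ends.

\begin{claim}\label{clm-absorb}
Every vertex has at least $cn^{tM}$ absorbers.
\end{claim}
\noindent\textbf{Proof of Claim~\ref{clm-absorb}.}
Fix $v$. For at least half of all $t$-tuples $T$, both $T$ and $(T,v)$ are good and $D(T)\subseteq\cC$. Keep those for which $(T,v)$ has the most frequent type. Let $A$ and $A^+$ be the main components of $\cP(T)$ and $\cP(T,v)$. Since $\partial A$ occupies more than half of $[t+1]^\ell$, we have $A\subseteq A^+$. Move within $A^+$ from $A$ until the index $t+1$ first appears. This gives $u$ and $y$ with $(u,y)\in A$ and $(t+1,y)\in A^+$.

Fix $y_0\in\partial A$ with distinct entries. By Lemma~\ref{lem-walk}(ii), there are walks $W,W'$ from $y_0$ to $y_0$ such that $\chi(W)=M\mathbf1$, $\chi(W')=M\mathbf1+\chi(u)$, and $W'$ contains $y\,u\,y$ away from its ends. Replace this occurrence of $u$ by $t+1$. In any $M$-box of kept tuples, the two sequences lift to tight paths with the same ends, the second one using $v$. The ends lie in $\cC$. Claim~\ref{clm-absorb} now follows from Theorem~\ref{thm-box}.

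\medskip
For the second assertion of the theorem, set aside $y$, $y'$ and $U$. Select each sequence of $tM$ other vertices independently with probability $\lambda n^{1-tM}$. By the inequalities of Chernoff and Markov, with positive probability at most $2\lambda n$ sequences are selected, each vertex has at least $c\lambda n/2$ selected absorbers, and there are $O_{t,M}(\lambda^2n)$ intersecting pairs. Delete these pairs and all sequences that are not absorbers. Each vertex keeps at least $\lambda^2n$ absorbers. Join the remaining sequences greedily by Claim~\ref{clm-connect}(ii). We obtain a tight path $W_0$ with ends in $\cC$ and at most $\sqrt\lambda\,n$ vertices, which can absorb any $\lambda^2n$ further vertices.

Put each unused vertex into a reservoir independently with probability $\lambda^2/3$. With high probability the reservoir has at most $\lambda^2n/2$ vertices, and any two disjoint members of $\cC$ are joined by $\Omega_\lambda(n^{L'})$ paths whose $L'$ inner vertices lie in it. Fix such a reservoir, and let $V'$ be the set of vertices that are still unused.

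The set $\cC$ contains a proportion at least $\frac12+\frac1{6r}$ of the $\ell$-tuples from $V'$. So, with probability at least $1-\lambda^2/10$, a random $t'$-tuple $T$ from $V'$ is good and has $D(T)\cap\cC\ne\emptyset$. This property does not depend on the order of $T$. Colour each such $T$ by its type and the position of one member of $D(T)\cap\cC$. By Lemma~\ref{lem-tile}, disjoint monochromatic $M'$-boxes cover all but $\lambda^2n/2$ vertices of $V'$. By Lemma~\ref{lem-walk}(ii), the vertex set of each box is spanned by a tight path with both ends in $\cC$.

There are at most $n/M'$ such paths. We can therefore join them and $W_0$ greedily through the reservoir, either into a tight cycle or into a tight path from $y$ to $y'$. At most $\lambda^2n$ vertices outside $U$ are left, and $W_0$ absorbs them.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{sec-main}

It remains to treat the two situations excluded from Theorem~\ref{thm-stable}. In this section $\cH$ runs through a sequence of $r$-graphs satisfying~\eqref{eq-ore}, with $n\to\infty$.

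\begin{lemma}\label{lem-low}
If some vertex $v_0$ has $m(v_0)=1-o(1)$, then $\cH$ has a tight Hamilton cycle for large $n$.
\end{lemma}
\begin{proof}
All but $o(n)$ vertices lie in a nonedge with $v_0$, and so have $m=o(1)$. Thus $\cH$ has $o(n^r)$ nonedges. Let
\[
Z=\{v\mid m(v)>9/10\},\qquad z=|Z|=o(n),\qquad \cG=\cH-Z,\qquad N=n-z.
\]
Theorem~\ref{thm-stable} applies to $\cG$ with $\delta=1/20$ and gives a set $\cC$. It suffices to find a tight path with ends in $\cC$ that contains $Z$ and at most $6\ell$ other vertices.

Initially call all $\ell$-subsets of $V(\cG)$ \emph{safe}. As long as some safe set lies in fewer than $N/(5r)$ edges of $\cG$ all of whose $\ell$-subsets are safe, declare it unsafe. Let $g$ be the final number of unsafe sets. At most $gN/(5r)$ edges of $\cG$ contain an unsafe set.

Let $X$ consist of $\lfloor N/2\rfloor$ vertices of $\cG$ with the smallest values of $\bar d$ in $\cH$, and let $\Delta$ be the largest of these values. Let $\Delta'$ be the average number of nonedges of $\cG$ through a vertex of $X$. Counting pairs $(y,u)$ with $y$ unsafe and $u\in X\setminus y$ gives
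\[
g(|X|-\ell)\le gN/5+|X|\Delta'.
\]
Hence $g\le2\Delta'=o(n^\ell)$.

Put $C=\binom{N-1}{\ell-1}$. For $v\in Z$, let $L_v$ be the link of $v$ restricted to $V(\cG)$. Since $|L_v|<B/10$, the average degree in $L_v$ of the vertices of $X$ is at most $(1/5+o(1))C$. Therefore
\begin{equation}\label{eq-Delta}
\Delta\ge\Delta'+(\rho-o(1))zC
\end{equation}
with $\rho=4/5$. If $z=1$, then $Z=\{v_0\}$ and $|L_{v_0}|=o(B)$, so we may take $\rho=1$.

Let $v\in Z$. If $L_v$ contains every $\ell$-subset of $V(\cG)\setminus X$, then it contains $\Omega(n^\ell)$ safe sets. Otherwise~\eqref{eq-ore} gives $d(v)>\ell\Delta$. By~\eqref{eq-Delta} and $g\le\ell\Delta'$, the number of safe sets in $L_v$ is then at least
\begin{equation}\label{eq-safe}
\ell\Delta-(z-1)\binom{n-2}{\ell-1}-g\ge\bigl((\rho\ell-1-o(1))z+1\bigr)C.
\end{equation}

If $z=1$, then $L_{v_0}$ has at least $(\ell-o(1))C$ safe sets. By Theorem~\ref{thm-paths}, they contain an $\ell$-uniform tight path $u_1\dots u_{2\ell}$. Let $W=u_1\dots u_\ell\,v_0\,u_{\ell+1}\dots u_{2\ell}$.

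If $z\ge2$, write $Z=\{v_1,\dots,v_z\}$. The bound in~\eqref{eq-safe} is at least $(8\ell/5-1-o(1))C>\ell C$. So there are disjoint safe sets $y\in L_{v_1}$ and $y'\in L_{v_z}$. Let $W=y\,v_1\dots v_z\,y'$. Every window of $W$ except the first and the last has two vertices in $Z$, and is an edge by~\eqref{eq-ore}.

In both cases $W$ is a tight path with safe ends that contains $Z$. By the definition of safe sets, each end can be continued by $\Omega(n^\ell)$ different $\ell$-tuples $y_1$. For all but $o(n^\ell)$ tuples $y_1$, the sequence $y_1y_2$ is a tight path for all but $o(n^\ell)$ tuples $y_2$. As $|\cC|\ge N^\ell/2$, we can extend $W$ by $2\ell$ vertices on each side so that both ends lie in $\cC$.
\end{proof}

\begin{lemma}\label{lem-extremal}
If $r=3$ and $\cH$ is $o(1)$-extremal, then $\cH$ has a tight Hamilton cycle for large $n$.
\end{lemma}
\begin{proof}
There are sets $X_0$ and $Y_0$ of sizes $(2/3+o(1))n$ and $(1/3+o(1))n$ on which $m=1/9+o(1)$ and $m=4/9+o(1)$, respectively. So the nonedges have density $2/9+o(1)$ and contain on average $2+o(1)$ vertices of $Y_0$. By~\eqref{eq-ore}, none lies inside $Y_0$. It follows that, apart from $o(n^3)$ exceptional triples, the nonedges are exactly the triples of type $X_0Y_0Y_0$. After removing $o(n)$ vertices from $X_0\cup Y_0$, we may assume that each remaining vertex lies in $o(n^2)$ exceptional triples. Hence there is a graph $G$ on $X_0$ with minimum degree $|X_0|-o(n)$, each edge of which lies in $n-o(n)$ edges of $\cH$.

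Put $\gamma=10^{-4}$. Let $Y$ be the set of vertices whose link has fewer than $\gamma n^2$ pairs between $X_0$ and $Y_0$, and let $X=V(\cH)\setminus Y$. Then $X_0\subseteq X$ and $Y_0\subseteq Y$. Each $u\in Y$ lies in a nonedge with a vertex of $X_0$ and a vertex of $Y_0$, so $m(u)\le4/9+o(1)$. Thus its link misses at most $2\gamma n^2$ pairs of $X_0$. Also $m(u)>1/3$, so $Y$ is a clique. For each $u\in X$, the link of $u$ has a bipartite subgraph between $X_0$ and $Y_0$ with minimum degree at least $\gamma n$.

Let $\tau=2|Y|-|X|=o(n)$. Call a tight path $W$ \emph{standard} if both its ends are edges of $G$. Its \emph{balance} is $2|W\cap Y|-|W\cap X|+2$. Two disjoint standard paths $W_1,W_2$ can be joined as $W_1\,y\,x\,x'\,y'\,W_2$ with $x,x'\in X_0$ and $y,y'\in Y_0$, avoiding any given $o(n)$ vertices. Under this operation the balances add. Greedily chosen paths inside $X_0$ realize every nonpositive balance of size $o(n)$.

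\begin{claim}\label{clm-balance}
If there is a standard path with $o(n)$ vertices and balance at least $\tau$, then $\cH$ has a tight Hamilton cycle.
\end{claim}
\noindent\textbf{Proof of Claim~\ref{clm-balance}.}
Each $u\in X\setminus X_0$ lies in $\Omega(n^7)$ standard paths $x_1x_2\,y\,u\,x_3\,y'\,x_4x_5$ with $x_i\in X_0$ and $y,y'\in Y_0$. Indeed, its link has $\Omega(n^4)$ paths $x_2yx_3y'$, and the other requirements exclude $o(n^7)$ choices. These paths have balance zero. By joining paths we therefore obtain a standard path $W$ with $o(n)$ vertices and balance exactly $\tau$ that contains $X\setminus X_0$. Put $X'=X\setminus W$, $Y'=Y\setminus W$ and $q=|Y'|$. Then $|X'|=2q-2$.

Say that a vertex \emph{fits} a quadruple if the quadruple is a path in its link. Each vertex of $Y'$ fits a random quadruple from $X'$ with probability at least $1-30\gamma$. Choose $\lfloor n/100\rfloor$ disjoint random quadruples from $X'$ and discard those that are not paths of $G$. With high probability, each vertex of $Y'$ fits at least $n/200$ of the rest.

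Since $G$ has minimum degree $|X_0|-o(n)$, we can form a sequence $x_1,\dots,x_{2q+2}$ in which consecutive vertices are adjacent in $G$, the pairs $x_1x_2$ and $x_{2q+1}x_{2q+2}$ are the last and first pairs of $W$, and the other entries list $X'$. We can also make each chosen quadruple start at an odd index: connect the quadruples greedily by pairs of vertices, and finish with a Hamilton path on the remaining vertices. Each of the $q$ quadruples $x_{2i-1}x_{2i}x_{2i+1}x_{2i+2}$ is fitted by all but $o(n)$ vertices of $Y'$, and each vertex of $Y'$ fits at least $n/200$ of them. By Hall's theorem we can insert the vertices of $Y'$, one between each $x_{2i}$ and $x_{2i+1}$, and obtain a tight Hamilton cycle. This proves Claim~\ref{clm-balance}.

\medskip
Suppose that $\cH$ has no tight Hamilton cycle. An edge of $G$ has balance zero, so $\tau\ge1$. Let $\cF$ be the set of edges of type $XYY$. Call a pair $(y,x)\in Y\times X$ \emph{open} if at least $\gamma^2n^2$ pairs $(x',y')\in X_0\times Y_0$ satisfy $yxx',xx'y'\in\cH$. An open pair starts $\Omega(n^4)$ tight paths $y\,x\,x'\,y'\,x''x'''$ that end in an edge of $G$. A \emph{gate} is a member of $\cF$ that contains an open pair.

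If there were two disjoint gates, we could connect them through the clique $Y$ and continue from their open pairs. A run of $j\ge4$ vertices of $Y$ gives a standard path of balance $2j-2$ in this way, contrary to Claim~\ref{clm-balance}. Hence any two gates intersect.

For $x\in X$, call $y\in Y$ \emph{weak for $x$} if $xy$ forms an edge with fewer than $0.3|X_0|$ vertices of $X_0$. Write the degree of $x$ in $\cF$ as $d_\cF(x)=\theta\binom{|Y|}2$. Suppose that $x$ forms a nonedge with some pair from $Y_0$. Then $m(x)\le1/9+o(1)$. So the link of $x$ misses at most $d_\cF(x)+o(n^2)$ pairs between $X_0$ and $Y$, which is a proportion $\theta/4+o(1)$ of them. It follows that
\begin{equation}\label{eq-weak}
\text{at most }(5\theta/14+o(1))|Y|\text{ vertices are weak for }x.
\end{equation}
Also, at most $0.28|X_0|$ vertices of $X_0$ have fewer than $0.1|Y|$ neighbours in $Y$ in this link. Hence $(y,x)$ is open whenever $y$ is not weak for $x$.

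Call $x\in X$ \emph{special} if $d_\cF(x)\ge\gamma n^2$. A special vertex $x$ lies in $\Omega(n^2)$ edges $xyy'$ with $y,y'\in Y_0$ in which both $(y,x)$ and $(y',x)$ are open. If $x$ forms a nonedge with a pair from $Y_0$, this follows from~\eqref{eq-weak}, as $2\cdot5/14<1$. Otherwise it follows by taking $y,y'$ in the subgraph of the link with minimum degree $\gamma n$. Such an edge extends to a standard path $x_1x_2\,y\,x\,y'\,x_3x_4$ of balance $1$. Consequently, if a special vertex exists, then $\tau\ge2$ and every gate contains this vertex. In particular, the number $s$ of special vertices is $0$ or $1$. If $s=0$, then every vertex has $d_\cF\le(\gamma+o(1))n^2$, so there are at most $4\gamma n^2$ gates.

Let $w$ be the number of pairs $(y,x)$ such that $x$ is not special and $y$ is weak for $x$. By~\eqref{eq-weak}, each such $x$ has at most $3\gamma n$ weak vertices. Let $\cF'$ consist of the members of $\cF$ with no special vertex. A member of $\cF'$ that is not a gate contains two weak pairs. Therefore
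\[
|\cF'|\le2\gamma nh,\qquad\text{where }h=w+2(1-s)n.
\]
So at most $n/10$ vertices have $d_{\cF'}>60\gamma h$. Each weak pair forms a nonedge with at least $0.69|X_0|$ vertices of $X_0$. Hence at least a third of the vertices of $X_0$ lie in at least $w/2$ nonedges of type $XXY$. We can thus choose a nonedge $xyy'$ with $x\in X_0$ and $y,y'\in Y_0$ such that $x$ has this property and all three vertices have $d_{\cF'}\le60\gamma h$. Then
\begin{align*}
\bar d(x)+\bar d(y)+\bar d(y')-B
&\ge\binom{|Y|}2+2(|X|-s)(|Y|-1)+\frac w2-180\gamma h-\binom{n-1}2\\
&=(1-2s)(|Y|-1)+\frac{|X|(\tau-1)}2+\frac w2-180\gamma h.
\end{align*}
If $s=0$, this is at least $|Y|-1-360\gamma n>0$. If $s=1$, it is at least $(\tau-2)(|X|-1)/2\ge0$. Both cases contradict~\eqref{eq-ore}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm-main}}]
Suppose that there is a sequence of counterexamples with $n\to\infty$. By Theorem~\ref{thm-stable}, for each $\delta>0$ all but finitely many of them are $\delta$-extremal or have a vertex with $m>1-\delta$. Hence some subsequence satisfies the hypothesis of Lemma~\ref{lem-low} or of Lemma~\ref{lem-extremal}, a contradiction.
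\end{proof}

\section{Concluding remarks}\label{sec-remarks}

The following example shows that Theorem~\ref{thm-main} is exact for $r=3$. It is a two-part construction of the kind used in~\cite{HZ,KK}, with one universal vertex added.

\begin{lemma}\label{lem-sharp}
For every $q\ge1$ there is a $3$-graph on $n=3q+1$ vertices with $\sigma_3=2\binom{n-1}2$ and no tight Hamilton cycle.
\end{lemma}
\begin{proof}
Take disjoint sets $X$, $Y$ and $\{u\}$ with $|X|=2q-1$ and $|Y|=q+1$. Let the nonedges be the triples of type $XYY$. On every nonedge, the sum of $\bar d$ is
\[
\binom{q+1}2+2(2q-1)q=\binom{3q}2=B,
\]
so $\sigma_3=2B$. Deleting $u$ from a tight Hamilton cycle would leave a tight path on $X\cup Y$. The numbers of vertices of $Y$ in consecutive windows differ by at most one and never equal two. As $X\ne\emptyset$, every window has at most one vertex of $Y$. This gives $|Y|\le q$, a contradiction.
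\end{proof}

The constant $r-1$ does not arise only from vertices of negligible degree. Fix a small $\zeta>0$ and a set $Z$ of $\lfloor\zeta n\rfloor$ vertices, and let the nonedges be the $r$-sets with exactly one vertex in $Z$. This $r$-graph has minimum degree $\Omega(\zeta B)$ and Ore-degree at least $(r-1-r^2\zeta)B$ for large $n$. A tight cycle either avoids $Z$ or has at least two vertices of $Z$ in each edge, so it misses at least $|Z|$ vertices. Hence $\eps$ must depend on $\delta$ in Theorem~\ref{thm-stable}, and no constant below $r-1$ forces a tight cycle on $n-o(n)$ vertices. Matchings behave differently. By~\cite{WX}, an almost perfect matching is already forced by the constant $r(1-(1-1/r)^{r-1})$.

Our proof needs $n$ to be large, whereas Ore's theorem holds for all $n\ge3$. For $r\ge4$ it also leaves a gap of order $n^{r-2}$. This suggests two questions.

\begin{question}
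Does Theorem~\ref{thm-main} hold for every $n\ge r+1$?
\end{question}

\begin{question}
For $r\ge4$ and large $n$, the largest Ore-degree of an $n$-vertex $r$-graph with no tight Hamilton cycle lies between $(r-1)\binom{n-2}{r-1}$ and $(r-1)\binom{n-1}{r-1}$. What is its exact value?
\end{question}

\end{document}
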